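\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Spa}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\mg}{\mathrm{g}}
\newcommand{\met}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lp}[1]{\mathrm{L}^{#1}}
\newcommand{\Sob}{\mathrm{W}^{1,2}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Hess}{Hess}
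\DeclareMathOperator{\Test}{Test}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The first variation of the Gigli-Mantegazza flow]{Ricci curvature of singular spaces and the first variation of the Gigli-Mantegazza flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gigli and Mantegazza use the heat kernel to deform the distance of an $\RCD$ space, and they show that on a smooth manifold this deformation starts out in the direction of the Ricci flow. We prove that the smoothness assumption can be removed. On every $\RCD(K,\infty)$ space of finite measure, the derivative of the evolving metric tensor at time zero is $-2\Ric$, where $\Ric$ is Gigli's measure-valued Ricci tensor, singular part included.

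On every compact $\RCD(K,N)$ space, collapsed or not, the evolving distance also has a derivative at time zero, in the sense of convergence in measure on pairs of points. This derivative is minus the total Ricci curvature of the connecting geodesic, a quantity that we identify with a slice of $\Ric$.
\end{abstract}

\maketitle
\tableofcontents

\parindent0cm
\setlength{\parskip}{0.6\baselineskip}

\section{Introduction}

The work of Lott-Villani \cite{LV} and Sturm \cite{St} gives a meaning to lower Ricci curvature bounds on metric measure spaces. Its Riemannian refinement, the $\RCD(K,N)$ condition of Ambrosio-Gigli-Savar\'e \cite{AGS} and Gigli \cite{G1}, is satisfied by Ricci limit spaces and by Alexandrov spaces, and it allows for singularities that are dense. Nevertheless, such a space possesses a Ricci tensor. In \cite{G2}, Gigli defines it as the defect in the Bochner identity, and he obtains a measure $\Ric(V,V)$ for each sufficiently regular vector field $V$. This measure may be singular, as it is along the seam of two flat discs glued at their boundaries. See \cite{BG} by Brena and Gigli for its finer structure.

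Such a space also possesses a canonical evolution, introduced by Gigli and Mantegazza in \cite{GM} as a substitute for the Ricci flow. Let $\nu_{t,x}=\rho_t(x,\cdot)\mu$ be the heat kernel measure of $(\Spa,\met,\mu)$. The distance $\met_t(x,y)$ is the infimum, over Lipschitz curves $\sigma$ from $x$ to $y$, of the length of $s\mapsto\nu_{t,\sigma_s}$ in the Wasserstein distance $W_2$. On a smooth compact manifold, one solves the continuity equation
\begin{equation}\tag{CE}\label{CE}
-\divv\big(\rho_t(x,\cdot)\nabla\varphi_{t,x,v}\big)=(\mathrm{d}_x\rho_t(x,\cdot))(v),
\end{equation}
and $\met_t$ is then the distance of the metric
\begin{equation}\tag{GM}\label{GM}
\mg_t(v,v)=\int|\nabla\varphi_{t,x,v}|^2\ d\nu_{t,x}.
\end{equation}
The main theorem of \cite{GM} says that, in this smooth case, $\partial_t\mg_t=-2\,\mathrm{Ric}$ at $t=0$, almost-everywhere along geodesics. This is the reason for regarding $\met_t$ as a relative of the Ricci flow. Since the construction is intended for singular spaces, the basic question is whether the equation is still true there.

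The subsequent work on singular spaces concerns positive times. Bandara, Lakzian and Munn show in \cite{BLM} that, for a rough metric satisfying an $\RCD(K,N)$ condition, $\mg_t$ is a regular metric tensor away from the singular set; see also \cite{B} by Bandara. Erbar and Juillet show in \cite{EJ} that conical singularities can persist. As for time zero, Gang \cite{Gang} has recently computed the second order term of $\mg_t$, again on smooth manifolds. In a related direction, Sturm \cite{St2} estimates the initial rate of change of $W_2(\nu_{t,x},\nu_{t,y})$ on smooth weighted manifolds and uses it to define upper Ricci bounds in general. To our knowledge, neither the existence of the initial derivative of the flow nor its relation to $\Ric$ has been established for general singular spaces.

We establish both, with no assumption on the singular set. The tensor $\mg_t$ makes sense almost-everywhere on any $\RCD$ space (\S\ref{Sec:Flow}), and in finite dimensions almost-every geodesic $\gamma$ issuing from a given point carries a measure $\Ric_\gamma$ that takes the place of $\mathrm{Ric}(\dot\gamma,\dot\gamma)\,ds$ (Definition \ref{Def:Ric}). The following summarises our results. Its proof is completed in \S\ref{Sec:Cal}.

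\begin{theorem}\label{Thm:Main}
Let $(\Spa,\met,\mu)$ be an $\RCD(K,\infty)$ space of finite measure.
\begin{enumerate}[(i)]
\item For every test vector field $V$, as $t\to0$,
$$\frac{\mg_t(V,V)-|V|^2}{t}\,\mu\ \to\ -2\,\Ric(V,V)\quad\text{weakly as measures.}$$
\item If $\Spa$ is compact and $\RCD(K,N)$ with $N<\infty$, then $(\met_t-\met)/t$ converges in $\mu\otimes\mu$-measure as $t\to0$. The limit $\partial_t\met_t|_{t=0}$ is determined by
$$\partial_t\met_t|_{t=0}(\gamma_a,\gamma_b)=-\Ric_\gamma([a,b])$$
for almost-every point $p$, almost-every unit speed geodesic $\gamma$ from $p$, and almost-every $a<b$.
\end{enumerate}
\end{theorem}

Part (i) is the Ricci flow equation at time zero, and part (ii) is Hamilton's formula for the evolution of distances. Sharper statements, and the precise relation between $\Ric_\gamma$ and $\Ric$, are given in \S\ref{Sec:Res}.

The proof in \cite{GM} uses the continuity of the Ricci tensor and a positive injectivity radius, and neither is available here. In \S\ref{Sec:Tensor}, we instead write the loss $|V|^2-\e^{2Kt}\mg_t(V,V)$ at a point as a minimum over functions of a localised Bochner energy. That energy is the sum of a Ricci term and a Hessian term, and we show that minimising removes the second and nothing else. To see that no Ricci curvature is removed, we average the minimisers belonging to different points into a single vector field and control it by an estimate that is independent of dimension.

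Two further difficulties stand between (i) and (ii). The first is that distance functions are not regular enough for (i) to apply. They agree with regular functions on large closed sets, but the heat kernel sees the complement of such a set, and a singular Ricci measure may charge its boundary. This is resolved in \S\ref{Sec:Rays}. The second is that (i) ignores small sets, whereas shortest curves for $\met_t$ could run inside them. In \S\ref{Sec:Dist}, we show that these curves cannot concentrate at the scale $\sqrt t$, and we then calibrate them up to an error $o(t)$.

\section{Singular spaces and their Ricci curvature}

Throughout, $(\Spa,\met,\mu)$ is an $\RCD(K,\infty)$ space with more than one point, and $\mu$ is a probability measure of full support. Times are always small, and $C$ denotes a constant that does not depend on them. We write $P_tf(x)=\int f\,d\nu_{t,x}$ for the heat semigroup $\e^{t\Delta}$ and put $\hP_t=\e^{-2Kt}P_t$. For a finite measure $\lambda$, the density of $\int\nu_{t,x}\,d\lambda(x)$ is denoted by $P_t\lambda$. By \cite{AGS,AGS2}, $P_t$ maps bounded functions to Lipschitz functions, and
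\begin{equation}\label{Eq:BE}
|\nabla P_tf|^2\le\hP_t|\nabla f|^2,\qquad|\nabla P_tf|^2\le Ct^{-1}P_t(f^2).
\end{equation}

\subsection{Second order calculus}

Let $\Test$ be the set of bounded Lipschitz $f\in\dom(\Delta)$ with $\Delta f\in\Sob$. It is an algebra by \cite{Sav}. It contains $P_t\Lp\infty$, and so it is dense in $\Sob$ and in $\dom(\Delta)$ with the graph norm. A \emph{test vector field} is a finite sum $\sum_ia_i\nabla f_i$ with $a_i,f_i\in\Test$. We quote the following from Chapter 3 of \cite{G2}; see also \cite{G3}.

\begin{theorem}[Gigli]\label{Thm:Calc}
\leavevmode
\begin{enumerate}[(i)]
\item The Hessian is a bounded operator from $\dom(\Delta)$ to the symmetric $\Lp2$ tensors, and $\Hess\eta=0$ almost-everywhere on $\{\eta=0\}$. If $\eta\in\dom(\Delta)$ is Lipschitz and $f\in\Test$, then $\ip{\nabla\eta,\nabla f}\in\Sob$ and
\begin{equation}\label{Eq:Hess}
2\Hess\eta(\nabla f,\nabla f)=2\ip{\nabla f,\nabla\ip{\nabla\eta,\nabla f}}-\ip{\nabla\eta,\nabla|\nabla f|^2}.
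\end{equation}
The finite sums
\begin{equation}\label{Eq:A}
A=\textstyle\sum_ic_i\,\nabla f_i\otimes\nabla f_i,\qquad c_i,f_i\in\Test,
\end{equation}
are dense in the symmetric $\Lp2$ tensors.
\item There is a Hilbert space $\cH=H^{1,2}_{\mathrm H}$ of vector fields, continuously embedded in $\Lp2$, such that $\eta\mapsto a\nabla\eta$ is bounded from $\dom(\Delta)$ to $\cH$ for each $a\in\Test$. Its elements have covariant derivatives in $\Lp2$, and $\nabla(a\nabla f)=\nabla a\otimes\nabla f+a\Hess f$ for $a,f\in\Test$.
\item $\Ric$ is a continuous symmetric bilinear map from $\cH\times\cH$ to the finite signed measures. For $V,W\in\cH$ and $a,f\in\Test$,
\begin{gather*}
\Ric(V,V)\ge K|V|^2\mu,\qquad\Ric(aV,W)=a\,\Ric(V,W),\\
\norm{V}_\cH^2=\norm{V}_2^2+\norm{\nabla V}_2^2+\Ric(V,V)(\Spa),\\
\tfrac12\Delta|\nabla f|^2-\ip{\nabla f,\nabla\Delta f}\mu=|\Hess f|^2\mu+\Ric(\nabla f,\nabla f).
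\end{gather*}
\end{enumerate}
\end{theorem}

We use the non-negative measures
$$\Ric_K(V,V)=\Ric(V,V)-K|V|^2\mu,\qquad\Gamma(f)=|\Hess f|^2\mu+\Ric_K(\nabla f,\nabla f).$$
On differentiating $\tau\mapsto\int(\hP_\tau\phi)|\nabla P_{t-\tau}f|^2\,d\mu$ for bounded $\phi$, the last identity of the theorem gives
\begin{equation}\label{Eq:Duh}
\hP_t|\nabla f|^2-|\nabla P_tf|^2=2\int_0^t\hP_\tau\Gamma(P_{t-\tau}f)\ d\tau
\end{equation}
for $f\in\Test$, and hence for $f\in\dom(\Delta)$ by continuity.

\subsection{The flow}\label{Sec:Flow}

The weak form of \eqref{CE} says that $\varphi_{t,x,v}$ represents the functional $f\mapsto\ip{v,\nabla P_tf(x)}$ for the Hilbertian seminorm $(P_t|\nabla f|^2(x))^{1/2}$. So \eqref{GM} is the squared norm of this functional. Accordingly, for an $\Lp2$ vector field $V$ on $\Spa$, we write
\begin{equation}\label{Eq:gt}
\mg_t(V,V)=\esssup_{f\in\Sob}\big\{2\ip{V,\nabla P_tf}-P_t|\nabla f|^2\big\}.
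\end{equation}
This agrees with the tensor of \cite{GM} and \cite{BLM} in their settings. The expression in braces is $\Lp1$-continuous in $f$, so the supremum can be taken over a countable dense $\mathbb{Q}$-subspace of $\Test$. Being a squared dual Hilbert norm at almost-every point, $\mg_t$ polarises to an $\Lp\infty$-bilinear form, and $0\le\mg_t(V,V)\le\e^{-2Kt}|V|^2$ by \eqref{Eq:BE}.

For the rest of this section, suppose that $\Spa$ is compact and $\RCD(K,N)$ with $1<N<\infty$. The heat kernel is then bounded and Lipschitz for each $t$. By \cite{GM}, the distance $\tilde\met_t(x,y)=W_2(\nu_{t,x},\nu_{t,y})$ induces the topology of $\Spa$, and $\tilde\met_t\le\met_t\le\e^{-Kt}\met$. Gigli and Han \cite{GH} prove that the speed of a Lipschitz curve $(\mu_s)$ of measures with uniformly bounded densities is the norm of $f\mapsto\frac{d}{ds}\int f\,d\mu_s$ relative to $(\int|\nabla f|^2\,d\mu_s)^{1/2}$. Hence, the speed of a $\tilde\met_t$-Lipschitz curve $\sigma$ is, for almost-every $s$,
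\begin{equation}\label{Eq:Speed}
|\dot\sigma_s|_t^2=\sup_f\big\{2(P_tf\circ\sigma)'(s)-P_t|\nabla f|^2(\sigma_s)\big\},
\end{equation}
where $f$ ranges over any countable dense subset of $\Sob$. We write $L_t(\sigma)=\int|\dot\sigma_s|_t\,ds$.

\subsection{Ricci curvature along rays}\label{Sec:Needle}

The measure $\mu$ is doubling, and Jiang, Li and Zhang \cite{JLZ} prove that
\begin{equation}\label{Eq:Gauss}
C^{-1}\e^{-\met(x,y)^2/3t}\le\mu(B(x,\sqrt t))\,\rho_t(x,y)\le C\e^{-\met(x,y)^2/5t}.
\end{equation}
We record two immediate consequences:
\begin{gather}
\rho_\tau(z,\cdot)\le C_{\varepsilon,\Lambda}\,\rho_t(x,\cdot)\quad\text{if }\varepsilon t\le\tau\le t/2\text{ and }\met(x,z)\le\Lambda\sqrt t,\label{Eq:Har}\\
\rho_t(x,y)\le C\e^{-\met(x,y)^2/30t}\rho_{2t}(x,y).\label{Eq:Tail}
\end{gather}
For Lipschitz $f$, the weak inequality $\Delta f\le C$ is equivalent to $P_tf\le f+Ct$ for all $t$. It is therefore preserved under infima. The Laplacian comparison theorem of \cite{G1} gives $\Delta\met(\cdot,y)^2\le C$, uniformly in $y$.

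Fix $p\in\Spa$ and write $\met_p=\met(p,\cdot)$. A \emph{ray} is a maximal unit speed minimising geodesic $\gamma:[0,\ell_\gamma]\to\Spa$ with $\gamma_0=p$. We need the following results of Cavalletti and Mondino \cite{CM1,CM2}; see also \cite{GRS} for the uniqueness of geodesics.

\begin{theorem}\label{Thm:Needle}
Almost-every point lies on exactly one ray. There is a probability measure $q$ on rays such that
$$\int f\,d\mu=\iint_0^{\ell_\gamma}f(\gamma_s)h_\gamma(s)\ ds\,dq(\gamma),$$
where $h_\gamma$ is positive and locally Lipschitz on $(0,\ell_\gamma)$ and satisfies, weakly,
$$(\log h_\gamma)''+(N-1)^{-1}\big((\log h_\gamma)'\big)^2\le-K.$$
Away from $p$, the Laplacian of $\met_p$ is a measure whose absolutely continuous part has density $(\log h_\gamma)'(s)$ at $\gamma_s$.
\end{theorem}

In particular, $(\log h_\gamma)'\le C_r$ for $s\ge r$, and $(\log h_\gamma)'\ge-C_r$ for $s\le\ell_\gamma-r$. For $f\in\Sob$, we put $\partial_sf=\ip{\nabla\met_p,\nabla f}$. This is the derivative of $f$ along almost-every ray. Indeed, for Lipschitz $f$, the modulus of the gradient equals the local Lipschitz constant almost-everywhere by \cite{Ch}. So $1+\varepsilon(f\circ\gamma)'\le|\nabla(\met_p+\varepsilon f)|\circ\gamma$ for rational $\varepsilon$ of either sign, and we let $\varepsilon\to0$. The general case follows by density.

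For $0<10r<R\le\max\met_p$, let $I=[2r,R-2r]$, and let $T=T_{r,R}$ be the compact set of points with $\met_p\in I$ that lie on a minimising geodesic of length $R$ from $p$. Countably many such sets cover almost all of $\Spa$. Put
$$Q_R=\{\gamma:\ell_\gamma\ge R\},\qquad\pi=h_\gamma(R/2)\,q|_{Q_R}.$$
By the bounds on $h_\gamma$, the measure $\mu|_T$ is comparable to the image of $\pi\otimes ds|_I$ under $(\gamma,s)\mapsto\gamma_s$.

Let $\vartheta(s)=s$ for $s\ge r$ and $\vartheta(s)=(s^2+r^2)/2r$ for $0\le s\le r$. With $\met_F$ the distance from $F=\{\met_p\ge R\}$, define
$$u=\vartheta(\met_p),\qquad v=R-\vartheta(\met_F),\qquad E=u-v.$$
The functions $u$ and $v$ are $1$-Lipschitz, $E\ge0$, and $T=\{E=0\}\cap\{\met_p\in I\}$. The next lemma is the regularisation of Gigli and Mosconi \cite{GMo}.

\begin{lemma}\label{Lem:Obst}
We have $\Delta u\le C$ and $\Delta v\ge-C$. There is a Lipschitz $\eta\in\dom(\Delta)$ with $v\le\eta\le u$ and $|\Delta\eta|\le C$. In particular, $\eta=\met_p$ on $T$.
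\end{lemma}
\begin{proof}
For any closed set $Y$, we have $\vartheta(\met_Y)=\min_y\{\met_Y(y)+\met(\cdot,y)^2/2r\}+r/2$, which gives the first claim. Let $\eta$ minimise $\norm{\nabla\eta}_2$ subject to $v\le\eta\le u$. The Lewy-Stampacchia inequality of \cite{GMo} states that $\Delta v\wedge0\le\Delta\eta\le\Delta u\vee0$. Finally, $\eta=P_1\eta-\int_0^1P_\tau\Delta\eta\,d\tau$ is Lipschitz by \eqref{Eq:BE}.
\end{proof}

By the locality in Theorem \ref{Thm:Calc} (i), setting $\Hess\met_p=\Hess\eta$ on $T$ defines a tensor almost-everywhere on $\Spa$. It is locally square integrable on the interior of almost-every ray. We can therefore imitate the classical Riccati identity.

\begin{definition}\label{Def:Ric}
For $q$-almost-every ray $\gamma$, we define a Radon measure on $(0,\ell_\gamma)$ by
$$\Ric_\gamma=-(\log h_\gamma)''-|\Hess\met_p|^2(\gamma_s)\,ds.$$
\end{definition}

\section{Main results and applications}\label{Sec:Res}

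\subsection{Tangency of the flow}

Our first theorem is stronger than Theorem \ref{Thm:Main} (i), since its error is small in norm. It says that, to first order, the flow subtracts the Ricci measure after smoothing it by the heat kernel. The proof is in \S\ref{Sec:Tensor}.

\begin{theorem}\label{Thm:Tensor}
Let $\Spa$ be an $\RCD(K,\infty)$ space, and let $V=\sum_ia_i\nabla\eta_i$ be a finite sum with $a_i\in\Test$ and $\eta_i\in\dom(\Delta)$. Then
$$\mg_t(V,V)=|V|^2-2\int_0^tP_\tau\Ric(V,V)\ d\tau+o(t)\quad\text{in }\Lp1(\mu).$$
\end{theorem}

In the next two theorems, $\Spa$ is a compact $\RCD(K,N)$ space and $p$ is any point, regular or not. The first, proved in \S\ref{Sec:Rays}, shows that the measures $\Ric_\gamma$ are slices of Gigli's tensor.

\begin{theorem}\label{Thm:Slice}
Let $\phi$ be a bounded Borel function that vanishes outside $T_{r,R}$ and is uniformly Lipschitz along rays. For any $\eta\in\dom(\Delta)$ equal to $\met_p$ on $T_{r,R}$,
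$$\iint\phi(\gamma_s)h_\gamma(s)\ d\Ric_\gamma(s)\,dq(\gamma)=\lim_{t\to0}\frac1t\int_0^t\!\!\int P_\tau\phi\ d\Ric(\nabla\eta,\nabla\eta)\,d\tau.$$
\end{theorem}

The second, proved in \S\ref{Sec:Dist}, shows that these slices govern both lengths and distances.

\begin{theorem}\label{Thm:Dist}
For almost-every $0<a<b<R$, both
$$\frac{L_t(\gamma|_{[a,b]})-(b-a)}{t}\quad\text{and}\quad\frac{\met_t(\gamma_a,\gamma_b)-(b-a)}{t}$$
converge to $-\Ric_\gamma([a,b])$ in $\Lp1(Q_R,\pi)$ as $t\to0$.
\end{theorem}

We point out the limits of these statements. The convergence in Theorem \ref{Thm:Main} (ii) is in measure, and we do not know whether it holds almost-everywhere. As Gigli observes in \cite{G3}, the measure $\Ric$ does not charge sets of zero capacity, so the angle defect at a conical point does not appear in our formulas. Lastly, tangency means here, as in \cite{GM}, that the Ricci flow equation holds at time zero. We do not assert that a Ricci flow exists from $\Spa$.

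\subsection{Applications to spaces with geometric singularities}

The following corollaries are proved in \S\ref{Sec:Examples}. The first says that singular sets of codimension greater than one do not contribute to the first variation.

\begin{corollary}\label{Cor:Small}
Let $\Spa$ be a compact $\RCD(K,N)$ space and $\cS$ a closed set whose $\varepsilon$-neighbourhood has measure $o(\varepsilon)$. Suppose that $\Spa\setminus\cS$ is locally isometric to a smooth Riemannian manifold, on which $\mu$ is a constant multiple of the volume. Then, for almost-every $(x,y)$, the geodesic $\gamma$ from $x$ to $y$ avoids $\cS$, and
$$\partial_t\met_t|_{t=0}(x,y)=-\int_\gamma\mathrm{Ric}(\dot\gamma,\dot\gamma)\ ds.$$
\end{corollary}

This covers the witch's hat sphere and the box of \cite{BLM}. The box is intrinsically flat outside its faces of codimension two, so there $\met_t=\met+o(t)$ in measure. In contrast, a singular set of codimension one can account for the whole derivative.

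\begin{corollary}[Doubled disc]\label{Cor:Disc}
Let $\Spa$ consist of two flat unit discs glued along their boundaries. For almost-every $(x,y)$, the derivative $\partial_t\met_t|_{t=0}(x,y)$ is $0$ if the points lie in the same disc. Otherwise, it is $-2/\sin\alpha$, where $\alpha$ is the angle between the connecting geodesic and the seam.
\end{corollary}

\section{The first variation of the metric tensor}\label{Sec:Tensor}

In this section, $\Spa$ is only assumed to be $\RCD(K,\infty)$.

\subsection{A family of quadratic forms}

For an $\Lp2$ vector field $V$ and $f\in\Sob$, let
\begin{align*}
J_t(V,f)&=|V|^2-2\ip{V,\nabla P_tf}+\hP_t|\nabla f|^2\\
&=|V-\nabla P_tf|^2+\big(\hP_t|\nabla f|^2-|\nabla P_tf|^2\big).
\end{align*}
By \eqref{Eq:BE}, this is a pointwise non-negative quadratic form in the pair $(V,f)$. So it obeys the Cauchy-Schwarz inequality, and its square root obeys the triangle inequality. Note that $J_t(V,0)=|V|^2$ and $J_t(0,f)=\hP_t|\nabla f|^2$. On rescaling $f$ in \eqref{Eq:gt}, we find
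$$D_t(V):=|V|^2-\e^{2Kt}\mg_t(V,V)=\essinf_fJ_t(V,f).$$
When $V=\nabla f$, an obvious competitor is $f$ itself. We write
$$B_t(f)=J_t(\nabla f,f),\qquad H_t(f)=\frac{B_t(f)-D_t(\nabla f)}{2t}.$$
Expanding $J_t(\nabla f,f+k)$ gives
\begin{equation}\label{Eq:H}
2tH_t(f)=\esssup_k\big\{2\cC_t(f,k)-\hP_t|\nabla k|^2\big\},
\end{equation}
where $\cC_t(f,k)=\ip{\nabla f,\nabla P_tk}-\hP_t\ip{\nabla f,\nabla k}$. This is a commutator of the kind studied by Ambrosio and Trevisan in \cite{AT}. By Cauchy-Schwarz,
\begin{equation}\label{Eq:CS}
\cC_t(f,k)^2\le B_t(f)\,\hP_t|\nabla k|^2.
\end{equation}
Also, \eqref{Eq:H} shows that $H_t$ is a pointwise quadratic form with $0\le H_t\le B_t/2t$.

\begin{lemma}\label{Lem:B}
For $\eta\in\dom(\Delta)$, we have $\norm{B_t(\eta)}_1\le Ct\norm{\eta}^2_{\dom(\Delta)}$ and
$$B_t(\eta)=2\int_0^tP_\tau\Gamma(\eta)\,d\tau+o(t)\quad\text{in }\Lp1.$$
\end{lemma}
\begin{proof}
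By the spectral theorem, $\norm{\nabla\eta-\nabla P_t\eta}_2^2$ is $o(t)$ and is at most $t\norm{\Delta\eta}_2^2$. For the other term in $B_t(\eta)$, apply \eqref{Eq:Duh}, and note that $\Gamma(P_\tau\eta)\to\Gamma(\eta)$ in total variation as $\tau\to0$.
\end{proof}

The heart of Theorem \ref{Thm:Tensor} is the following.

\begin{proposition}\label{Prop:H}
For every $\eta\in\dom(\Delta)$, we have $H_t(\eta)\to|\Hess\eta|^2$ in $\Lp1$.
\end{proposition}

Since $\norm{H_t(\eta)^{1/2}-H_t(\eta')^{1/2}}_2\le C\norm{\eta-\eta'}_{\dom(\Delta)}$, it suffices to treat $\eta\in\Test$. In that case, the proposition follows on combining Lemmas \ref{Lem:Lower} and \ref{Lem:Upper} below.

\subsection{Removing the Hessian}\label{Sec:Quad}

For bounded $f$ and $w$, put $\Cov_t(f,w)=P_t(fw)-P_tf\,P_tw$ and $\Var_tf=\Cov_t(f,f)$. If also $f,w\in\Sob$, then differentiating $P_\tau(P_{t-\tau}f\,P_{t-\tau}w)$ and using \eqref{Eq:BE} gives
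\begin{equation}\label{Eq:Cov}
\Cov_t(f,w)=2\int_0^tP_\tau\ip{\nabla P_{t-\tau}f,\nabla P_{t-\tau}w}\,d\tau,\qquad\Var_tw\le Ct\,P_t|\nabla w|^2.
\end{equation}
In particular, $\Cov_t(f,w)/2t\to\ip{\nabla f,\nabla w}$ in $\Lp1$. On a compact $\RCD(K,N)$ space, $P_\tau$ maps $\Lp1$ boundedly to the continuous functions, and \eqref{Eq:Cov} holds at every point.

Given $A$ as in \eqref{Eq:A}, put $w_i=\ip{\nabla\eta,\nabla f_i}$, $w_{ij}=\ip{\nabla f_i,\nabla f_j}$ and
$$M^{ij}_t(x)=\int\big(f_i-P_tf_i(x)\big)\big(f_j-P_tf_j(x)\big)w_{ij}\ d\nu_{t,x}.$$
For a bounded Lipschitz function $w$, both sides of the inequality in \eqref{Eq:Cov} are continuous. Applying it at $x$, first to $f_i$ and then to $(f_i-P_tf_i(x))^2$, shows that the second and fourth central moments of $f_i$ under $\nu_{t,x}$ are at most $Ct$ and $Ct^2$. By H\"older's inequality,
\begin{equation}\label{Eq:M}
\big|M^{ij}_t-\Cov_t(f_i,f_j)\,P_tw_{ij}\big|\le Ct\,(\Var_tw_{ij})^{1/2}.
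\end{equation}

As in the self-improvement of the Bochner inequality by Bakry and Savar\'e (see \cite{Sav}), we now test with quadratic polynomials whose coefficients depend on the point.

\begin{lemma}\label{Lem:Lower}
For $\eta\in\Test$, the negative part of $H_t(\eta)-|\Hess\eta|^2$ tends to $0$ in $\Lp1$.
\end{lemma}
\begin{proof}
Outside a single null set, the lower bound given by \eqref{Eq:H} holds for all $k$ in the finite dimensional span of $1$, $f_i$ and $f_i^2$. So, at the point $x$, we may take
$$k=-\tfrac12\textstyle\sum_ic_i(x)\big(f_i-P_tf_i(x)\big)^2.$$
At that point, $\nabla P_tk=-\frac12\sum_ic_i\nabla\Var_tf_i$, and we obtain
\begin{multline*}
H_t(\eta)\ge-\sum_ic_i\frac{\ip{\nabla\eta,\nabla\Var_tf_i}}{2t}\\
+\e^{-2Kt}\Big(\sum_ic_i\frac{\Cov_t(f_i,w_i)}{t}-\sum_{i,j}c_ic_j\frac{M^{ij}_t}{2t}\Big).
\end{multline*}
For $f\in\Test$, the quotients $(P_tf-f)/t$ and $(P_t(f^2)-f^2)/t$ converge in $\Sob$, while $P_tf$ is uniformly bounded and uniformly Lipschitz. Hence $\Var_tf/2t\to\frac12\Delta(f^2)-f\Delta f=|\nabla f|^2$ in $\Sob$. By \eqref{Eq:Cov} and \eqref{Eq:M}, $M^{ij}_t/2t\to w_{ij}^2$ in $\Lp1$. Using \eqref{Eq:Hess}, the right hand side above therefore converges in $\Lp1$ to
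$$2\ip{\Hess\eta,A}-|A|^2=|\Hess\eta|^2-|\Hess\eta-A|^2.$$
The lemma follows since $A$ can be chosen arbitrarily close to $\Hess\eta$ in $\Lp2$.
\end{proof}

\subsection{Retaining the Ricci curvature}

\begin{lemma}\label{Lem:Upper}
For $\eta\in\Test$, we have $\limsup_{t\to0}\int H_t(\eta)\,d\mu\le\int|\Hess\eta|^2\,d\mu$.
\end{lemma}
\begin{proof}
Let $\delta_t=(2t)^{-1}\int D_t(\nabla\eta)\,d\mu$. By Lemma \ref{Lem:B}, $\delta_t$ is bounded, and we need to show that $\liminf\delta_t\ge\Ric_K(\nabla\eta,\nabla\eta)(\Spa)$.

Since $D_t(\nabla\eta)$ is the infimum of a countable family, there are a finite Borel partition $\{Y_j\}$ of $\Spa$ and $f_j\in\Test$ such that
\begin{equation}\label{Eq:Part}
\sum_j\int_{Y_j}J_t(\nabla\eta,f_j)\ d\mu\le2t(\delta_t+t).
\end{equation}
Fix $\varepsilon\in(0,\frac12)$. By \eqref{Eq:Duh}, there is $\tau\in(\varepsilon t,t)$ for which the test functions $a_j=P_\tau\chi_{Y_j}$ and $F_j=P_{t-\tau}f_j$ satisfy
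\begin{equation}\label{Eq:Good}
\sum_j\int a_j\ d\Gamma(F_j)\le\frac{\e^{2|K|t}(\delta_t+t)}{1-\varepsilon}.
\end{equation}
Note that $a_j\ge0$ and $\sum_ja_j=1$ everywhere. Define
$$W_t=\sum_ja_j\nabla F_j\in\cH,\qquad Z_j=\nabla F_j-\nabla\eta.$$

First, we estimate $Z_j=\nabla P_{t-\tau}(f_j-\eta)+\nabla(P_{t-\tau}\eta-\eta)$. The second term has squared $\Lp2$ norm at most $Ct$. For the first, \eqref{Eq:BE} gives
$$P_\tau|\nabla P_{t-\tau}(f_j-\eta)|^2\le CJ_t(0,f_j-\eta)\le2C\big(J_t(\nabla\eta,f_j)+B_t(\eta)\big).$$
We integrate over $Y_j$ and sum. By \eqref{Eq:Part} and the symmetry of $P_\tau$,
\begin{equation}\label{Eq:Z}
\norm{W_t-\nabla\eta}_2^2\le\sum_j\int a_j|Z_j|^2\ d\mu\le Ct.
\end{equation}

Next, since $\Ric_K$ is non-negative and bilinear over $\Test$,
\begin{equation}\label{Eq:Jensen}
\begin{aligned}
0&\le\sum_ja_j\,\Ric_K(\nabla F_j-W_t,\nabla F_j-W_t)\\
&=\sum_ja_j\,\Ric_K(\nabla F_j,\nabla F_j)-\Ric_K(W_t,W_t).
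\end{aligned}
\end{equation}

Finally, since $\sum_j\nabla a_j=0$,
$$\nabla W_t=\sum_ja_j\Hess F_j+\sum_j\nabla a_j\otimes Z_j.$$
The first sum is bounded in $\Lp2$ by convexity and \eqref{Eq:Good}. For the second, apply \eqref{Eq:BE} to $\sum_j\beta_j\chi_{Y_j}$ to obtain $|\sum_j\beta_j\nabla a_j|^2\le C\tau^{-1}\sum_j\beta_j^2a_j$ almost-everywhere, simultaneously for all real $\beta_j$. That is, the Gram matrix of the $\nabla a_j$ is at most $C\tau^{-1}\mathrm{diag}(a_j)$. Taking the trace against the Gram matrix of the $Z_j$ gives
$$\Big|\sum_j\nabla a_j\otimes Z_j\Big|^2\le\frac C\tau\sum_ja_j|Z_j|^2,$$
and the integral of this is at most $C/\varepsilon$ by \eqref{Eq:Z}.

By the formula for the norm in Theorem \ref{Thm:Calc} (iii), these estimates show that $W_t$ is bounded in $\cH$. As it converges to $\nabla\eta$ in $\Lp2$, it does so weakly in $\cH$. The functional $W\mapsto\Ric_K(W,W)(\Spa)$ is convex and continuous on $\cH$, and hence weakly lower semicontinuous. So \eqref{Eq:Good} and \eqref{Eq:Jensen} give
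$$(1-\varepsilon)\,\Ric_K(\nabla\eta,\nabla\eta)(\Spa)\le\liminf_{t\to0}\delta_t.$$
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Tensor}]
By Lemma \ref{Lem:B} and Proposition \ref{Prop:H},
$$D_t(\nabla\eta)=B_t(\eta)-2tH_t(\eta)=2\int_0^tP_\tau\Ric_K(\nabla\eta,\nabla\eta)\,d\tau+o(t)$$
in $\Lp1$. Since $\mg_t(V,V)=\e^{-2Kt}(|V|^2-D_t(V))$, this is the theorem for $V=\nabla\eta$. By polarisation, it holds for the pairs $(\nabla\eta_i,\nabla\eta_j)$. Both $\mg_t$ and $\Ric$ are bilinear over $\Test$. It remains to note that, for a bounded continuous $a$ and a finite measure $\lambda$,
\[
\norm{aP_\tau\lambda-P_\tau(a\lambda)}_1\le\iint|a(x)-a(y)|\,d\nu_{\tau,y}(x)\,d|\lambda|(y)\to0.\qedhere
\]
\end{proof}

\section{The flow along rays}\label{Sec:Rays}

From here on, $\Spa$ is compact and $\RCD(K,N)$. We fix $p$, $r$ and $R$, on which constants may depend, and use the notation of \S\ref{Sec:Needle}. We take $\eta$ from Lemma \ref{Lem:Obst} and put $\xi=u-\eta$. Then
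$$0\le\xi\le E,\qquad\Delta\xi\le C,\qquad\Delta E\le C,$$
and $\nabla\xi=0$ almost-everywhere on $T$. Our aim is to show that the energy of $\xi$ seen from $T$ by the heat kernel is $o(t)$.

\subsection{Estimates for the excess}

Let $S_\tau=\{E\le\tau\}\cap\{\met_p>r\}$, a set that contains $T$. The idea of integrating heat flow estimates along geodesics with small excess is due to Colding and Naber \cite{CN}.

\begin{lemma}\label{Lem:Ray}
Along almost-every ray, $\int_{\{s:\gamma_s\in S_\tau\}}B_\tau(u)(\gamma_s)\,ds\le C\tau$. Moreover,
$$\int_{S_\tau}B_\tau(u)\ d\mu\le C\tau\quad\text{and}\quad\int_{S_\tau}P_\tau|\nabla\xi|^2\ d\mu\le C\tau.$$
\end{lemma}
\begin{proof}
On $\{\met_p>r\}$, we have $u=\met_p$, and so
$$0\le B_\tau(u)\le2\partial_s(u-P_\tau u)+C\tau.$$
On the closure of $S_\tau$, we have $-C\tau\le u-P_\tau u\le u-P_\tau v\le E+C\tau\le C\tau$. Integrating between the first and last times at which a ray meets this closure proves the first claim. The second follows from it, because $h_\gamma(s)\le C\int_{r/2}^rh_\gamma$ for $s\ge r$.

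Testing $\Delta\xi\le C$ against $(\tau-\xi)^+$ gives $\int_{\{\xi\le\tau\}}|\nabla\xi|^2\,d\mu\le C\tau$. Since $(0,\xi)=(\nabla u,u)-(\nabla\eta,\eta)-(\nabla\xi,0)$, we also have
$$\hP_\tau|\nabla\xi|^2\le3\big(B_\tau(u)+B_\tau(\eta)+|\nabla\xi|^2\big).$$
We integrate this over $S_\tau\subset\{\xi\le\tau\}$ and use Lemma \ref{Lem:B}.
\end{proof}

The point of the next lemma is that the convergence is uniform along the ray, even where $\Ric_\gamma$ is singular.

\begin{lemma}\label{Lem:Unif}
Let $\psi_t=t^{-1}P_t(E\wedge t)$. Then $\sup_{s\in I}\psi_t(\gamma_s)\to0$ in $\Lp2(\pi)$.
\end{lemma}
\begin{proof}
For a function on $I$, we have $\sup\psi^2\le C\int\psi^2+2\int|\psi\psi'|$. Since $0\le\psi_t\le1$, it therefore suffices to show that $\psi_t\to0$ in $\Lp1(T)$ and that $\partial_s\psi_t$ is bounded in $\Lp2(T)$.

For the first statement, let $\tau=\varepsilon t$, and split $\Spa$ according to whether $P_\tau\chi_T\ge\frac12$. This gives
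$$\int_T\psi_t\,d\mu=\frac1t\int(E\wedge t)P_t\chi_T\,d\mu\le\frac2t\int_TP_\tau E\,d\mu+\int_{\{P_\tau\chi_T<1/2\}}P_t\chi_T\,d\mu.$$
The first term on the right is at most $C\varepsilon$, as $P_\tau E\le C\tau$ on $T$. The second tends to $0$, as $P_t\chi_T$ and $P_\tau\chi_T$ both converge to $\chi_T$ in $\Lp1$. Since $\varepsilon$ is arbitrary, the statement follows.

For the second, let $w=(t-E)^+$, so that $t\psi_t=t-P_tw$. Testing $\Delta E\le C$ against $w\rho_\tau(x,\cdot)$ gives
$$P_\tau|\nabla w|^2\le Ct+\tfrac12\partial_\tau P_\tau(w^2).$$
We integrate over $\tau\in[2t,3t]$, and use $0\le w\le t$ and \eqref{Eq:Har}, to find that $P_t|\nabla w|^2\le Ct$ on $\Spa$.

On $U=\{\met_p>r\}\cap\{\met_F>r\}$, we have $|\nabla u|=|\nabla v|=1$ almost-everywhere. Hence $\ip{\nabla u,\nabla E}=\frac12|\nabla E|^2$ and $|\ip{\nabla u,\nabla w}|=\frac12|\nabla w|^2$ there. The complement of $U$ is at distance at least $r$ from $T$, so $P_t\chi_{\Spa\setminus U}\le Ct$ on $T$. By \eqref{Eq:CS}, on $T$,
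$$t|\partial_s\psi_t|\le|\cC_t(u,w)|+\hP_t|\ip{\nabla u,\nabla w}|\le C\sqrt{tB_t(u)}+Ct.$$
The required bound now follows from Lemma \ref{Lem:Ray}.
\end{proof}

\begin{proposition}\label{Prop:Xi}
We have $\int_TP_t|\nabla\xi|^2\,d\mu=o(t)$.
\end{proposition}
\begin{proof}
Fix $\varepsilon\in(0,\frac12)$ and $\Lambda>1$. Put $\tau=\varepsilon t$ and $G=\{P_\tau\chi_{S_\tau}<\frac12\}$. By Lemma \ref{Lem:Ray},
\begin{equation}\label{Eq:X1}
\int P_t(\chi_{\Spa\setminus G}|\nabla\xi|^2)\,d\mu\le2\int|\nabla\xi|^2P_\tau\chi_{S_\tau}\,d\mu\le C\varepsilon t.
\end{equation}

Suppose that $x\in T$ is within distance $\Lambda\sqrt t$ of a point of $G$. By \eqref{Eq:Har}, $P_t\chi_{\Spa\setminus S_\tau}(x)\ge c$ for some $c=c(\varepsilon,\Lambda)>0$. Outside $S_\tau$, either $E>\varepsilon t$ or $\met_p\le r$. So $\psi_t(x)\ge\varepsilon c/2$ when $t$ is small. Let $Z_t$ be the set of $\gamma\in Q_R$ with $\sup_I\psi_t\circ\gamma\ge\varepsilon c/2$, and let $T'$ be the union of the corresponding segments $\gamma(I)$. By Lemma \ref{Lem:Unif}, $\mu(T')\le C\pi(Z_t)\to0$.

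Almost-every point of $T\setminus T'$ is at distance at least $\Lambda\sqrt t$ from $G$. By \eqref{Eq:Tail} and Lemma \ref{Lem:Ray},
\begin{equation}\label{Eq:X2}
\int_{T\setminus T'}P_t(\chi_G|\nabla\xi|^2)\,d\mu\le C\e^{-\Lambda^2/30}\int_TP_{2t}|\nabla\xi|^2\,d\mu\le C\e^{-\Lambda^2/30}t.
\end{equation}

It remains to consider $T'$. On $T$, we have $\nabla u=\nabla\eta$. Hence $D_t(\nabla\eta)\le B_t(u)$ there, and
$$\hP_t|\nabla\xi|^2\le2B_t(u)+2B_t(\eta)\le4B_t(u)+4tH_t(\eta).$$
The first claim of Lemma \ref{Lem:Ray} gives $\int_{T'}B_t(u)\,d\mu\le Ct\,\pi(Z_t)=o(t)$. Proposition \ref{Prop:H} gives $\int_{T'}H_t(\eta)\,d\mu\to0$. Together with \eqref{Eq:X1} and \eqref{Eq:X2}, this shows that
$$\limsup_{t\to0}\frac1t\int_TP_t|\nabla\xi|^2\,d\mu\le C\big(\varepsilon+\e^{-\Lambda^2/30}\big),$$
where $C$ is independent of $\varepsilon$ and $\Lambda$. Let $\varepsilon\to0$ and $\Lambda\to\infty$.
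\end{proof}

\subsection{The length of a ray}

Let $\theta_t=(P_tu-u)/t$. As in the proof of Lemma \ref{Lem:Ray}, $|\theta_t|\le C$ on $T$. Also, $\theta_t=t^{-1}\int_0^tP_\tau(\Delta u)\,d\tau$, where $\Delta u$ is a finite measure. By the Lebesgue differentiation theorem and \eqref{Eq:Gauss}, $\theta_t$ converges almost-everywhere to the density of its absolutely continuous part. So, by Theorem \ref{Thm:Needle},
\begin{equation}\label{Eq:Theta}
\theta_t(\gamma_s)\to(\log h_\gamma)'(s)\quad\text{boundedly and almost-everywhere on }Q_R\times I.
\end{equation}

\begin{proposition}\label{Prop:Length}
In $\Lp1(T)$,
$$\mg_t(\nabla\met_p,\nabla\met_p)=1+2t\big(\partial_s\theta_t+|\Hess\met_p|^2\big)+o(t).$$
\end{proposition}
\begin{proof}
On $T$, we have $|B_t(u)^{1/2}-B_t(\eta)^{1/2}|^2\le\hP_t|\nabla\xi|^2$. So $B_t(\eta)=B_t(u)+o(t)$ in $\Lp1(T)$ by Proposition \ref{Prop:Xi} and Lemma \ref{Lem:B}. Since $P_t|\nabla u|^2=1+O(t^2)$ on $T$, the definition of $B_t$ gives $B_t(u)=-2t\,\partial_s\theta_t-2Kt+O(t^2)$ there. Now insert these expansions and Proposition \ref{Prop:H} into the identity
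$$\mg_t(\nabla\met_p,\nabla\met_p)=\e^{-2Kt}\big(1-B_t(\eta)+2tH_t(\eta)\big),$$
which holds almost-everywhere on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Slice}]
Consider $(2t)^{-1}\int\phi\,(1-\mg_t(\nabla\met_p,\nabla\met_p))\,d\mu$. By Theorem \ref{Thm:Tensor}, it differs by $o(1)$ from the expression under the limit in the statement. By Proposition \ref{Prop:Length} and an integration by parts along rays, it also differs by $o(1)$ from
$$\iint\Big[\big((\phi\circ\gamma)h_\gamma\big)'\,\theta_t(\gamma_s)-\phi(\gamma_s)h_\gamma\,|\Hess\met_p|^2(\gamma_s)\Big]\,ds\,dq.$$
By \eqref{Eq:Theta}, this converges to the left hand side of the statement.
\end{proof}

By Fubini's theorem, almost-every $s\in I$ has the following property: for $\pi$-almost-every $\gamma$, the function $\log h_\gamma$ is differentiable at $s$ and \eqref{Eq:Theta} holds. As $\log h_\gamma$ is semiconcave, $\Ric_\gamma$ then has no atom at $s$. For two such values $a<b$,
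\begin{equation}\label{Eq:Ends}
\theta_t(\gamma_b)-\theta_t(\gamma_a)+\int_a^b|\Hess\met_p|^2(\gamma_s)\,ds\to-\Ric_\gamma([a,b])\quad\text{in }\Lp1(\pi).
\end{equation}
Comparing \eqref{Eq:gt} with \eqref{Eq:Speed} shows that $|\dot\gamma_s|_t^2=\mg_t(\nabla\met_p,\nabla\met_p)(\gamma_s)$ almost-everywhere. Since $|\dot\gamma|_t\le\frac12(1+|\dot\gamma|_t^2)$, Proposition \ref{Prop:Length} yields
\begin{equation}\label{Eq:UpperDist}
\met_t(\gamma_a,\gamma_b)\le L_t(\gamma|_{[a,b]})\le b-a-t\,\Ric_\gamma([a,b])+o(t),
\end{equation}
where the error is measured in $\Lp1(\pi)$.

\section{The first variation of the distance}\label{Sec:Dist}

We now prove the reverse of \eqref{Eq:UpperDist}. Since $r$ can be taken arbitrarily small, we may assume that $4r<a<b<R-6r$, with $a$ and $b$ as in \eqref{Eq:Ends}.

\subsection{Almost shortest curves}

For $\gamma\in Q_R$, put $L=\met_t(\gamma_a,\gamma_b)+t^2$. Choose a curve $\sigma=\sigma^{\gamma,t}:[a,a+L]\to\Spa$ from $\gamma_a$ to $\gamma_b$ that is $1$-Lipschitz for $\tilde\met_t$, and extend it as a constant to later times. After rescaling the domain to $[0,1]$, the possible choices form a nonempty compact set with closed graph in the endpoints, so the choice can be made measurably in $\gamma$. We regard $\sigma_s$ and $\gamma_s$ as functions on
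$$\Omega=(Q_R\times[a,b],\ \pi\otimes ds).$$

Let $R_0=R-3r$, and define
$$v_\gamma=R_0-\vartheta(\met(\cdot,\gamma_{R_0})),\qquad E_\gamma=u-v_\gamma.$$
As in Lemma \ref{Lem:Obst}, $\Delta v_\gamma\ge-C$. Since $\met_F\le\met(\cdot,\gamma_{R_0})+3r$, we have
\begin{equation}\label{Eq:Eg}
E\le u+\met(\cdot,\gamma_{R_0})-R_0\le E_\gamma.
\end{equation}

\begin{lemma}\label{Lem:Near}
We have $|L-(b-a)|\le Ct$. On $\Omega$,
$$P_tE_\gamma(\sigma_s)\le Ct\quad\text{and}\quad|u(\sigma_s)-s|\le C\sqrt t.$$
Moreover, $\sigma_s\to\gamma_s$ almost-everywhere on $\Omega$ as $t\to0$.
\end{lemma}
\begin{proof}
We have $v_\gamma-Ct\le P_tv_\gamma\le P_tu\le u+Ct$. So $P_tu$ and $P_tv_\gamma$ both equal $a+O(t)$ at $\gamma_a$ and $b+O(t)$ at $\gamma_b$. Both functions are $1$-Lipschitz for $\tilde\met_t$, and hence along $\sigma$. Together with $\met_t\le\e^{-Kt}\met$, this gives the bound on $L$, and then
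$$s-Ct\le P_tv_\gamma(\sigma_s)\le P_tu(\sigma_s)\le s+Ct.$$
Since $|P_tf-f|\le C\sqrt t$ for $1$-Lipschitz $f$, the two estimates follow.

Any limit point $z$ of $\sigma_s$ has $E_\gamma(z)=0$ and $u(z)=s$. By \eqref{Eq:Eg}, it lies at distance $s$ from $p$ on a geodesic to $\gamma_{R_0}$. For almost-every $\gamma$, some later point of $\gamma$ is joined to $p$ by only one geodesic. Then so is $\gamma_{R_0}$, and $z=\gamma_s$.
\end{proof}

The next lemma is a form of the Alexandrov-Bakelman-Pucci estimate. It goes back to Cabr\'e \cite{Cab} on manifolds, and versions for $\RCD$ spaces are due to Mondino and Semola \cite{MS} and to Gigli \cite{G4}. We include a short proof.

\begin{lemma}\label{Lem:ABP}
Let $f$ be Lipschitz with $\Delta f\le C_0$, and let $0<\ell\le R$. Let $Y$ be a Borel set and $B$ a closed set such that, for each $y\in Y$, all minimisers of $f+\met(\cdot,y)^2/2\ell$ lie in $B$. Then $\mu(Y)\le C\mu(B)$, where $C$ depends only on $C_0$, $K$ and the diameter of $\Spa$.
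\end{lemma}
\begin{proof}
We may assume that $\mu(Y)>0$. Let $\mu_1$ be the normalised restriction of $\mu$ to $Y$, and let $\mu_0$ be its image under a Borel selection of minimisers. Write $f_\ell(y)$ for the minimum value. For every probability measure $\mu'$,
$$W_2(\mu',\mu_1)^2\ge2\ell\Big(\int f_\ell\,d\mu_1-\int f\,d\mu'\Big),$$
with equality for $\mu'=\mu_0$. So the heat flow $m_\tau=(P_\tau\mu_0)\mu$ satisfies
$$W_2(m_\tau,\mu_1)^2\ge W_2(\mu_0,\mu_1)^2-2\ell C_0\tau.$$
It also satisfies the evolution variational inequality of \cite{AGS},
$$\tfrac12\tfrac{d}{d\tau}W_2(m_\tau,\mu_1)^2+\tfrac K2W_2(m_\tau,\mu_1)^2\le\Ent(\mu_1)-\Ent(m_\tau),$$
where $\Ent$ is the entropy relative to $\mu$. Integrating from $0$, and recalling that $\Ent(m_\tau)$ is non-increasing, we obtain $\Ent(m_\tau)\le\Ent(\mu_1)+C$. By Jensen's inequality and lower semicontinuity, $-\log\mu(B)\le\Ent(\mu_0)\le-\log\mu(Y)+C$.
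\end{proof}

\begin{proposition}\label{Prop:NonConc}
Let $\lambda_t$ be the image of $\pi\otimes ds$ under $\sigma:\Omega\to\Spa$. For every $z\in\Spa$,
$$\lambda_t(B(z,\sqrt t))\le C\mu(B(z,\sqrt t)).$$
Consequently, $P_\tau\lambda_t\le C_\varepsilon$ whenever $\varepsilon t\le\tau\le t$.
\end{proposition}
\begin{proof}
Let $Z$ be the set of $\gamma$ for which $\sigma([a,b])$ meets $B(z,\sqrt t)$, and suppose that it is nonempty. By Lemma \ref{Lem:Near}, each such curve spends time at most $C\sqrt t$ in this ball. So it suffices to show that $\sqrt t\,\pi(Z)\le C\mu(B(z,\sqrt t))$.

Put $\ell=R_0-u(z)$, which lies in $[r,R]$ for small $t$. Since $u$ is $1$-Lipschitz, both terms on the right of the identity
\begin{equation}\label{Eq:Square}
u(x)+\frac{\met(x,y)^2}{2\ell}-u(y)+\frac\ell2=\big(u(x)+\met(x,y)-u(y)\big)+\frac{(\met(x,y)-\ell)^2}{2\ell}
\end{equation}
are non-negative for all $x$ and $y$.

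Let $\gamma\in Z$. By Lemma \ref{Lem:Near} and the lower bound in \eqref{Eq:Gauss}, there is $x\in B(z,2\sqrt t)$ with $E_\gamma(x)\le Ct$. For this $x$, and for any $y\in\gamma([R_0,R_0+\sqrt t])$, the first term on the right of \eqref{Eq:Square} is at most $Ct$ by \eqref{Eq:Eg}. It follows that $|\met(x,y)-\ell|\le C\sqrt t$, so the whole of \eqref{Eq:Square} is at most $C_1t$ for a constant $C_1$. Set
$$\Lambda^2=C_1+5,\qquad f=u+\min\{\met(\cdot,z)^2,\Lambda^2t\}.$$
Then $\Delta f\le C$, and all these points $y$ belong to the open set
$$Y=\big\{y:\min\big(f+\met(\cdot,y)^2/2\ell\big)<u(y)-\ell/2+\Lambda^2t\big\}.$$
Hence $\sqrt t\,\pi(Z)\le C\mu(Y)$. Since \eqref{Eq:Square} is non-negative, all minimisers for $y\in Y$ lie in $B(z,\Lambda\sqrt t)$. Lemma \ref{Lem:ABP} and doubling now give the first claim.

For the second, \eqref{Eq:Har} bounds $\rho_\tau(x,y)$ by $C_\varepsilon$ times the average of $\rho_{2t}(\cdot,y)$ over $B(x,\sqrt t)$. By Fubini's theorem and doubling,
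\[
P_\tau\lambda_t(y)\le C_\varepsilon\int\rho_{2t}(z,y)\frac{\lambda_t(B(z,\sqrt t))}{\mu(B(z,\sqrt t))}\,d\mu(z)\le C_\varepsilon.\qedhere
\]
\end{proof}

This allows us to pass to the limit along $\sigma$ in quantities that converge only in $\Lp1(\mu)$.

\begin{lemma}\label{Lem:Transfer}
The following limits hold in $\Lp1(\Omega)$ as $t\to0$.
\begin{enumerate}[(i)]
\item If $\phi_t\to\phi$ in $\Lp1(\mu)$ and $0<\varepsilon\le1$, then $P_{\varepsilon t}\phi_t(\sigma_s)\to\phi(\gamma_s)$.
\item If $f\in\Test$ and $w\in\Sob\cap\Lp\infty$, then
$$\frac{\Cov_t(f,w)(\sigma_s)}{2t}\to\ip{\nabla f,\nabla w}(\gamma_s)\quad\text{and}\quad\Var_tw(\sigma_s)\to0.$$
\item $\big(t^{-1}P_t|\nabla\xi|^2(\sigma_s)\big)^{1/2}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{Prop:NonConc}, the maps $\phi\mapsto P_{\varepsilon t}\phi(\sigma_s)$ are bounded from $\Lp1(\mu)$ to $\Lp1(\Omega)$, uniformly in $t$. The map $\phi\mapsto\phi(\gamma_s)$ is bounded as well. So (i) reduces to the case of a fixed continuous function, where it follows from Lemma \ref{Lem:Near}.

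For (ii), we write \eqref{Eq:Cov} as
$$\frac{\Cov_t(f,w)}{2t}=\int_0^1P_{\varepsilon t}\ip{\nabla P_{(1-\varepsilon)t}f,\nabla P_{(1-\varepsilon)t}w}\,d\varepsilon.$$
For each $\varepsilon$, the integrand evaluated at $\sigma_s$ converges by (i). By \eqref{Eq:BE}, it is dominated by $C(P_t|\nabla w|^2(\sigma_s))^{1/2}$, and $P_t|\nabla w|^2(\sigma_s)$ is bounded in $\Lp1(\Omega)$. Dominated convergence in $\varepsilon$ gives the first limit, and the inequality in \eqref{Eq:Cov} gives the second.

For (iii), recall that $P_tE(\sigma_s)\le Ct$. By \eqref{Eq:Gauss} and Chebyshev's inequality, there is a constant $\Lambda\ge2$ such that, for small $t$, the set $S'=S_{\Lambda t}\cap\{\met_p\in I\}$ contains half the measure of $B(\sigma_s,\sqrt t)$. Let
$$\phi_t=\chi_{S'}\big(t^{-1}P_{\Lambda t}|\nabla\xi|^2\big)^{1/2}.$$
By \eqref{Eq:Har}, the quantity in (iii) is at most $C\phi_t(x)$ for each $x\in S'\cap B(\sigma_s,\sqrt t)$, and so it is at most $CP_t\phi_t(\sigma_s)$. Now $\phi_t$ is bounded in $\Lp2$ by Lemma \ref{Lem:Ray}, it tends to $0$ in $\Lp2(T)$ by Proposition \ref{Prop:Xi}, and $S'$ decreases to $T$. Hence $\phi_t\to0$ in $\Lp1$, and we conclude by (i).
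\end{proof}

\subsection{A calibration}\label{Sec:Cal}

The function $P_tu$ alone gives a lower bound for $\met_t$ that misses the Hessian term in \eqref{Eq:Ends}. We recover this term by adding the quadratic correction of \S\ref{Sec:Quad}, centred at the moving point $\sigma_s$.

\begin{proof}[Proof of Theorem \ref{Thm:Dist}]
Let $A$ be as in \eqref{Eq:A}, with $w_i$, $w_{ij}$ and $M^{ij}_t$ as in \S\ref{Sec:Quad}. Let $\zeta:(a,b)\to[0,1]$ be Lipschitz with compact support, and put $\beta_i(s)=\zeta(s)c_i(\gamma_s)$. These functions are Lipschitz, uniformly in $\gamma$, and for small $t$ they are supported in $(a,a+L)$.

By \eqref{Eq:Speed}, for almost-every $s$, the inequality
$$(P_tf\circ\sigma)'(s)\le\tfrac12+\tfrac12P_t|\nabla f|^2(\sigma_s)$$
holds for all $f$ in the span of $1$, $u$, $f_i$ and $f_i^2$. At time $s$, we take
$$f=u-\tfrac12\textstyle\sum_i\beta_i(s)\big(f_i-P_tf_i(\sigma_s)\big)^2.$$
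Since $|\nabla u|\le1$, this gives
\begin{multline*}
(P_tu\circ\sigma)'-\frac12\sum_i\beta_i\,\big((\Var_tf_i)\circ\sigma\big)'\\
\le1-\sum_i\beta_i\Cov_t(f_i,\ip{\nabla u,\nabla f_i})(\sigma_s)+\frac12\sum_{i,j}\beta_i\beta_jM^{ij}_t(\sigma_s).
\end{multline*}
We integrate over $[a,a+L]$, and integrate the second term by parts, to obtain
\begin{equation}\label{Eq:Calib}
\frac{L-(b-a)}{t}\ge\theta_t(\gamma_b)-\theta_t(\gamma_a)+\int_a^b\Phi_t\ ds,
\end{equation}
where, with all functions on $\Spa$ evaluated at $\sigma_s$,
$$\Phi_t=\sum_i\beta_i'\frac{\Var_tf_i}{2t}+\sum_i\beta_i\frac{\Cov_t(f_i,\ip{\nabla u,\nabla f_i})}{t}-\sum_{i,j}\beta_i\beta_j\frac{M^{ij}_t}{2t}.$$

Now $\ip{\nabla u,\nabla f_i}=w_i+\ip{\nabla\xi,\nabla f_i}$, and
$$|\Cov_t(f_i,\ip{\nabla\xi,\nabla f_i})|\le C\big(t\,P_t|\nabla\xi|^2\big)^{1/2}.$$
So Lemma \ref{Lem:Transfer} and \eqref{Eq:M} show that $\Phi_t$ converges in $\Lp1(\Omega)$ to
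$$\Phi=\sum_i\beta_i'|\nabla f_i|^2+2\sum_i\beta_i\ip{\nabla f_i,\nabla w_i}-\zeta^2|A|^2,$$
where functions are now evaluated at $\gamma_s$. On $T$, we have $\partial_s|\nabla f_i|^2=\ip{\nabla\eta,\nabla|\nabla f_i|^2}$. Integrating by parts along $\gamma$ and using \eqref{Eq:Hess},
$$\int_a^b\Phi\,ds=\int_a^b\big(|\Hess\eta|^2-|\Hess\eta-\zeta A|^2\big)(\gamma_s)\,ds.$$
By \eqref{Eq:Calib} and \eqref{Eq:Ends}, it follows that
\begin{multline*}
\limsup_{t\to0}\int\Big(\frac{\met_t(\gamma_a,\gamma_b)-(b-a)}{t}+\Ric_\gamma([a,b])\Big)^-d\pi\\
\le\int_\Omega|\Hess\eta-\zeta A|^2(\gamma_s)\,ds\,d\pi.
\end{multline*}
The right hand side can be made arbitrarily small by the choice of $A$ and $\zeta$. Together with \eqref{Eq:UpperDist}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Part (i) follows from Theorem \ref{Thm:Tensor}, since $(P_\tau\lambda)\mu\to\lambda$ weakly for every finite measure $\lambda$.

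For (ii), write $X_t=(\met_t-\met)/t$. Almost-every pair $(p,y)$ is joined by a unique geodesic. For $0<a<\met(p,y)$, let $x=x(p,y,a)$ be its point at distance $a$ from $p$. Fix $p$ and write $y=\gamma_b$. Theorem \ref{Thm:Dist}, applied for all rational $R$, shows that $X_t(x,y)$ converges to $-\Ric_\gamma([a,b])$ in measure for $d\mu(y)\,da$. Integrating in $p$, we see that $X_t$ is Cauchy in measure for the image $\kappa$ of $d\mu(p)\,d\mu(y)\,da$ under $(p,y,a)\mapsto(x,y)$.

It remains to check that $\kappa$ and $\mu\otimes\mu$ have the same null sets. Fix $y$, and apply Theorem \ref{Thm:Needle} with base point $y$. The image of $d\mu(p)\,da$ under $(p,a)\mapsto x$ is obtained from $\mu$ on replacing each density $h_\gamma(s)$ by $\int_s^{\ell_\gamma}h_\gamma$. Both are positive on $(0,\ell_\gamma)$, so the two measures are equivalent.
\end{proof}

\subsection{Small singular sets and the doubled disc}\label{Sec:Examples}

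\begin{proof}[Proof of Corollary \ref{Cor:Small}]
Note that $\mu(\cS)=0$, and fix $p\notin\cS$. For $\varepsilon<r$, a ray in $Q_R$ that meets $\cS$ at a time in $[3r,R-3r]$ stays in the $\varepsilon$-neighbourhood of $\cS$ on a subinterval of $I$ of length $\varepsilon$. So these rays have $\pi$-measure $o(\varepsilon)/\varepsilon$, and they form a null set. Varying $r$ and $R$, almost-every ray avoids $\cS$ on $[0,\ell_\gamma)$.

For almost-every such ray and each $0<s<\ell_\gamma$, the segment $\gamma|_{[0,s]}$ is the only geodesic between its ends, and it has no conjugate points. Geodesics from $p$ to points near $\gamma_s$ stay close to it, and hence in the smooth part. So $\met_p$ is smooth near $\gamma_s$. By locality, $\Hess\met_p$ is the classical Hessian there, and $(\log h_\gamma)'=\Delta\met_p$. The Riccati identity
$$\partial_s\Delta\met_p+|\Hess\met_p|^2+\mathrm{Ric}(\dot\gamma,\dot\gamma)=0$$
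gives $\Ric_\gamma=\mathrm{Ric}(\dot\gamma,\dot\gamma)\,ds$. We conclude by Theorem \ref{Thm:Main} (ii) and the equivalence of $\kappa$ with $\mu\otimes\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Disc}]
The doubled disc is an Alexandrov surface of non-negative curvature, and hence it is $\RCD(0,2)$ by \cite{Pet,AGS}. Let $p$ lie off the seam. The rays from $p$ are billiard trajectories in the disc, and they cross the seam at most once in their interior. Away from the crossing, $(\log h_\gamma)'=\Delta\met_p$ is the curvature of a planar wave front. So $-(\log h_\gamma)''=|\Hess\met_p|^2$ there, and $\Ric_\gamma$ vanishes. At the crossing, the mirror equation for the unit circle shows that this curvature drops by $2/\sin\alpha$. Thus $\Ric_\gamma$ is an atom of mass $2/\sin\alpha$, and Theorem \ref{Thm:Main} (ii) applies.
\end{proof}

\setlength{\parskip}{0mm}

\end{document}
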